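\documentclass[leqno,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ku}{\mathcal{K}u}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\RcHom}{R\mathcal{H}om}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\RHom}{RHom}

\title[A sharp equivariant categorical Torelli theorem]{A sharp categorical Torelli theorem for cubic threefolds with an involution via the equivariant Kuznetsov components}
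\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14F08; secondary 14J45, 14C34, 14H37}
\keywords{Kuznetsov components, categorical Torelli theorems, cubic threefolds, equivariant categories, bielliptic curves.}

\begin{document}

\begin{abstract}
Let $Y$ be a smooth cubic threefold with an involution $\tau$. We determine exactly when two such pairs have equivalent equivariant Kuznetsov components $\Ku_{\ZZ_2}(Y)$. No genericity is assumed, and the equivalences need not be of Fourier--Mukai type. For $\tau$ of non-Eckardt type, the category determines the genus $4$ curve of invariant lines, and it is in turn determined by this abstract curve. It follows that the categorical Torelli theorem proved by Casalaina-Martin, Hu, Lin, Zhang and Zhang for general pairs is false for arbitrary pairs, which answers their question. We find all the exceptions. They form an explicit irreducible locus of codimension $2$ containing the Fermat cubic, and each exceptional pair shares its category with exactly one other pair. We also show that for a family of automorphisms of order $3$ the equivariant component is the ordinary Kuznetsov component of an explicit cubic threefold. The appendix treats involutions of Eckardt type, where there are no exceptions.
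\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A Torelli theorem recovers a variety from an invariant attached to it. For a smooth cubic threefold $Y\subset\PP^4$ the classical invariant is the intermediate Jacobian. The categorical invariant is the \emph{Kuznetsov component} $\Ku(Y)$, defined by the semi-orthogonal decomposition
$$D^b(Y)=\langle\Ku(Y),\oh_Y,\oh_Y(1)\rangle .$$
By \cite{BMMS}, two smooth cubic threefolds are isomorphic if and only if their Kuznetsov components are equivalent.

Now let $\tau$ be an involution of $Y$. It is \emph{of Eckardt type} if it fixes a point and a cubic surface. Otherwise it fixes a line $L$ and a plane cubic $C$, and it is \emph{of non-Eckardt type}. In the second case the invariant lines other than $L$ are parametrized by a smooth curve $\tC$ of genus $4$, which is a double cover of $C$, and the pair $(Y,\tau)$ can be recovered from this cover \cite{CMZ}.

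Casalaina-Martin, Hu, Lin, Zhang and Zhang studied whether $(Y,\tau)$ can be recovered from the equivariant category $\Ku_{\ZZ_2}(Y)$. Their main result \cite[Theorem 0.1]{CHLZZ} says that two \emph{general} non-Eckardt pairs are isomorphic if there is an equivalence \emph{of Fourier--Mukai type} between their equivariant components. They note that some curves of genus $4$ have several bielliptic structures. They leave open whether the corresponding categories are equivalent, and whether the genericity assumption can be removed. Our first result settles the problem for all involutions and all exact equivalences.

\begin{theorem}[=Theorems \ref{thm_torelli}, \ref{thm_eckardt}]\label{main_torelli}
Let $(Y,\tau)$ and $(Y',\tau')$ be smooth cubic threefolds with an involution.
\begin{enumerate}
\item If both involutions are of non-Eckardt type, the following are equivalent:
\begin{enumerate}
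\item there is a fully faithful exact functor $\Ku_{\ZZ_2}(Y)\to\Ku_{\ZZ_2}(Y')$;
\item there is an exact equivalence $\Ku_{\ZZ_2}(Y)\simeq\Ku_{\ZZ_2}(Y')$;
\item there is such an equivalence of Fourier--Mukai type;
\item $\tC\cong\tC'$ as abstract curves.
\end{enumerate}
\item If one of the involutions is of Eckardt type, then $\Ku_{\ZZ_2}(Y)\simeq\Ku_{\ZZ_2}(Y')$ if and only if $(Y,\tau)\cong(Y',\tau')$.
\end{enumerate}
\end{theorem}

Call $(Y',\tau')$ a \emph{partner} of $(Y,\tau)$ if the two pairs are not isomorphic but their equivariant Kuznetsov components are equivalent. All partners can be written down. Given a cubic form $f$ and linear forms $\ell_0,\ell_1,\ell_2$ in two variables $s,t$, consider
\begin{equation}\label{eqn_Yf}
Y_f:\quad f(s,t)+\ell_0y_0^2+\ell_1y_1^2+\ell_2y_2^2+2y_0y_1y_2=0
\end{equation}
with the involution $\tau_f$ that changes the signs of $y_0$ and $y_1$. Keeping the $\ell_i$ fixed, put
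$$f^\dagger=-f-\ell_0\ell_1\ell_2 .$$
We will see that $Y_f$ is smooth exactly when $ff^\dagger$ has six distinct roots. We call $(Y_f,\tau_f)$ \emph{symmetric} if some involution of $\PP^1$ fixes the point $V(\ell_2)$ and exchanges the triples $V(f)$ and $V(f^\dagger)$.

\begin{theorem}[=Theorem \ref{thm_partners}]\label{main_partners}
Let $(Y,\tau)$ be a smooth cubic threefold with an involution.
\begin{enumerate}
\item Up to isomorphism, $(Y,\tau)$ has at most one partner.
\item It has a partner if and only if it is isomorphic to a pair $(Y_f,\tau_f)$ which is not symmetric. The partner is then $(Y_{f^\dagger},\tau_{f^\dagger})$.
\item The pairs with a partner form an irreducible constructible subset of dimension $4$ in the $6$-dimensional moduli space of non-Eckardt pairs. For a general point of this subset, the two underlying cubic threefolds are not isomorphic.
\end{enumerate}
\end{theorem}

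The cubic $Y_f$ has a second non-Eckardt involution commuting with $\tau_f$. Hence the Torelli statement holds for every $(Y,\tau)$ without such a second involution, with no condition on $(Y',\tau')$. On the other hand, it fails for the Fermat cubic.

\begin{corollary}[=Proposition \ref{prop_fermat}]\label{main_fermat}
The smooth cubic threefolds
$$z_0^3+\dots+z_4^3=0\qquad\text{and}\qquad z_0^3+\dots+z_4^3=\tfrac{5}{16}(z_0+z_1+z_2+z_3)^3$$
are not isomorphic. Their equivariant Kuznetsov components for the involution $z_0\leftrightarrow z_1$, $z_2\leftrightarrow z_3$ are related by an equivalence of Fourier--Mukai type.
\end{corollary}

\subsection{A trigonal model for the equivariant Kuznetsov components}
The main new implication in Theorem \ref{main_torelli} is (d)$\Rightarrow$(c). We start from the description in \cite[\S3]{CHLZZ} of $D^b_{\ZZ_2}(Y)$ as the derived category of the blow-up of $\PP^2\times\PP^1$ along $\tC$. By following four line bundles through the McKay correspondence, we locate $\Ku_{\ZZ_2}(Y)$ inside this category. It turns out to be the derived category of the sheaf of algebras
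$$\cR_\pi=\begin{pmatrix}\pi_*\oh_{\tC}&\pi_*\oh_{\tC}\\ 0&\oh_{\PP^1}\end{pmatrix}$$
on $\PP^1$, where $\pi:\tC\to\PP^1$ is a trigonal map. The bielliptic involution does not enter this description.

The use of the McKay correspondence for equivariant Kuznetsov components goes back to Hu \cite{Hu}. Flapan, Frei and Marquand \cite{FFM} identified the equivariant component of a general cubic fourfold with a symplectic involution with the derived category of a K3 surface. Alexeev and Kuznetsov \cite{AK} related a different gluing, of a genus $4$ curve and a point, to nodal cubic threefolds.

\subsection{Reconstruction of the curve and its bielliptic structures}
The curve $\tC$ is recovered from its Jacobian, as in \cite[\S4]{CHLZZ}. To dispense with the Fourier--Mukai hypothesis, we restrict the given functor to a copy of $D^b(\tC)$, where Orlov's representability theorem applies. This way of using the derived category of a curve is due to Bernardara and Bolognesi \cite{BB}. Counting partners then amounts to counting conjugacy classes of bielliptic involutions of $\tC$, which we do with the Riemann--Hurwitz formula.

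Part (2) of Theorem \ref{main_torelli} is close to \cite[Theorem A.1, Remark A.2]{CHLZZ}. What we add there is the verification of their hypothesis in the Eckardt case.

\subsection{Automorphisms of order three}
For other groups, the equivariant component can fail to determine even the order of the group, and this can happen for every member of a family.

\begin{theorem}[=Theorem \ref{thm_order_three}]\label{main_three}
Let $f$ be a cubic form and $\ell$ a linear form in $x_0,x_1,x_2$. Suppose that $Y=V(f+u^3+v^3+uv\ell)$ is smooth, and let $\ZZ_3$ act by $(u,v)\mapsto(\zeta u,\zeta^2v)$ with $\zeta=e^{2\pi i/3}$. Then $Y^\vee=V(f+z_1z_2(z_1+z_2+\ell))$ is a smooth cubic threefold, and $\Ku_{\ZZ_3}(Y)\simeq\Ku(Y^\vee)$.
\end{theorem}

By \cite{BMMS}, two such $\ZZ_3$-equivariant components are therefore equivalent if and only if the cubics $Y^\vee$ are isomorphic. We do not obtain a classification for arbitrary finite groups.

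\subsection{Organization of the article}
Section \ref{sec_prelim} collects the facts on equivariant categories that we need. Section \ref{sec_cubics} relates non-Eckardt pairs to bielliptic curves. We construct the trigonal model in Section \ref{sec_model} and deduce Theorem \ref{main_torelli}(1) in Section \ref{sec_torelli}. Section \ref{sec_partners} proves Theorem \ref{main_partners} and Corollary \ref{main_fermat}, and Section \ref{sec_three} proves Theorem \ref{main_three}. The Eckardt case is in Appendix \ref{app_eckardt}.

We work over $\CC$. Functors between triangulated categories are $\CC$-linear and exact.

\section{Equivariant Kuznetsov components and the McKay correspondence}\label{sec_prelim}

Let $Y=V(F)\subset\PP^4$ be a smooth cubic threefold. Let $G$ be a finite cyclic group acting linearly on the coordinates and leaving $F$ invariant. This linearizes $\oh_Y(1)$. The equivariant Kuznetsov component appears in the decomposition
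$$D^b_G(Y)=\big\langle\Ku_G(Y),\ \{\oh_Y\otimes\rho\}_\rho,\ \{\oh_Y(1)\otimes\rho\}_\rho\big\rangle,$$
where $\rho$ runs over the characters of $G$; see \cite[\S1]{CHLZZ}. The line bundles within each of the two blocks are mutually orthogonal. If $G$ acts with determinant $1$, the residue formula gives an equivariant isomorphism $\omega_Y\cong\oh_Y(-2)$.

A functor $\Ku_G(Y)\to\Ku_G(Y')$ is \emph{of Fourier--Mukai type} if its composition with the projection from $D^b_G(Y)$ and the inclusion into $D^b_G(Y')$ is given by a kernel in $D^b_{G\times G}(Y\times Y')$. Projection functors and mutations are given by kernels.

\begin{lemma}\label{lem_mutation}
Let $\mathcal D$ be $D^b_G(Y)$ or the derived category of a smooth projective variety. Let $S$ be its Serre functor and $N_1,\dots,N_m$ an exceptional collection.
\begin{enumerate}
\item If $\mathcal D=\langle N_1,\dots,N_k,\mathcal A,N_{k+1},\dots,N_m\rangle$, then $\mathcal A\simeq\langle N_1,\dots,N_m\rangle^\perp$.
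\item We have $\langle N_1,\dots,N_m\rangle^\perp\simeq\langle S(N_m),N_1,\dots,N_{m-1}\rangle^\perp$.
\end{enumerate}
Both equivalences are given by mutations.
\end{lemma}

\begin{proof}
For (1), mutate $\mathcal A$ to the left through $N_1,\dots,N_k$. For (2), a decomposition $\langle\mathcal A,N_1,\dots,N_m\rangle$ gives the decomposition $\langle S(N_m),\mathcal A,N_1,\dots,N_{m-1}\rangle$, and (1) applies.
\end{proof}

We use the McKay correspondence in the following form.

\begin{theorem}[{\cite[Theorem 1.2]{BKR}}]\label{thm_bkr}
Suppose that $G$ acts faithfully on $Y$ and that the stabilizers act on the tangent spaces with determinant $1$. Let $Z\to Y/G$ be a projective crepant resolution. Let $\cZ\subset Z\times Y$ be an invariant closed subscheme, flat over $Z$, whose fiber over a general point is the corresponding orbit. Denote the projections by $p:\cZ\to Y$ and $q:\cZ\to Z$. Then
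$$\Psi=Rp_*q^*:D^b(Z)\longrightarrow D^b_G(Y)$$
is an equivalence.
\end{theorem}

In \cite{BKR} this is proved for the main component of the $G$-Hilbert scheme, which is shown there to be a crepant resolution. The family $\cZ$ defines a morphism over $Y/G$ from $Z$ to that component. A morphism between crepant resolutions is an isomorphism, so the two formulations agree.

\section{Cubic threefolds with an involution of non-Eckardt type}\label{sec_cubics}

Most of this section is contained in \cite{CMZ}. We include proofs because we need the statements for every smooth pair.

A non-Eckardt pair has coordinates $x=(x_0,x_1,x_2)$ and $y=(y_0,y_1)$ in which $\tau(x,y)=(x,-y)$ and
\begin{equation}\label{eqn_Y}
F=g(x)+h(x,y),\qquad h=a(x)y_0^2+2b(x)y_0y_1+c(x)y_1^2 .
\end{equation}
Here $g$ is a cubic form and $a,b,c$ are linear forms \cite[\S1.1]{CMZ}. The fixed locus consists of $L=V(x)$ and $C=V(g,y)$. Put $\Delta=b^2-ac$. We write $h_x$ for the binary quadric $h(x,\cdot)$ and $h^y$ for the linear form $h(\cdot,y)$.

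\begin{lemma}\label{lem_smooth}
The cubic \eqref{eqn_Y} is smooth if and only if $C$ is smooth and $\Delta|_C$ has six distinct zeros. In that case $h^y\neq0$ for $y\ne0$, and $h_x\neq0$ for $x\in C$.
\end{lemma}

\begin{proof}
The point $[x:y]$ is singular exactly when $y\in\ker h_x$ and $dg_x+h^y=0$. The singular points with $y=0$ are those of $C$. If $h^y=0$ for some $y\neq0$, then $[0:y]$ is singular and $\Delta$ is a square, so both conditions fail. We may thus assume that $C$ is smooth and that $h^y\neq0$ for $y\neq0$. Any singular point then has $x\neq0$ and $y\neq0$.

Suppose $0\neq y\in\ker h_x$. In coordinates with $y=(1,0)$ we have $a(x)=b(x)=0$ and $h^y=a$, so that
$$\Delta(x)=0,\qquad d\Delta_x=-c(x)\,h^y .$$
If $[x:y]$ is singular, then $g(x)=0$ by Euler's formula, and $d\Delta_x$ is a multiple of $dg_x$. So $x$ is a multiple zero of $\Delta|_C$.

Conversely, let $x$ be a multiple zero of $\Delta|_C$. If $h_x\neq0$, take $y$ as above. Then $c(x)\neq0$, so $h^y$ is proportional to $dg_x$, and rescaling $y$ gives a singular point. If $h_x=0$, then $y\mapsto h^y$ is a morphism of degree $2$ from $\PP^1$ onto the pencil of linear forms vanishing at $x$. This pencil contains $dg_x$, so again there is a singular point.

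Finally, $h_x=0$ implies $\Delta(x)=0$ and $d\Delta_x=0$, which gives the last assertion.
\end{proof}

For smooth $Y$, the lemma shows that
$$\tC=\{g(x)=0,\ w^2=\Delta(x)\}\subset\PP^3$$
is a smooth canonical curve of genus $4$. The involution $\iota:w\mapsto-w$ is \emph{bielliptic}, that is, its quotient $C$ has genus $1$. The formulas
$$[y_0:y_1]=[w-b:a]=[-c:w+b],\qquad w=b+a\frac{y_0}{y_1}=-b-c\frac{y_1}{y_0}$$
identify $\tC$ with the complete intersection $V(g,h)\subset\PP^2\times\PP^1$. A point $([x],[y])$ of the latter corresponds to the invariant line joining $[x:0]$ and $[0:y]$. Let $\pi:\tC\to\PP^1$ be the second projection.

\begin{lemma}\label{lem_trigonal}
The map $\pi$ has degree $3$. Up to an automorphism of $\PP^1$, every map $\tC\to\PP^1$ of degree $3$ equals $\pi$ or $\pi\circ\iota$.
\end{lemma}

\begin{proof}
The fiber of $\pi$ over $[y]$ projects isomorphically onto the line section $C\cap V(h^y)$, which has degree $3$. The plane $V(h^y)\subset\PP^3$ cuts out on $\tC$ the sum of this fiber and its image under $\iota$. So the two pencils add up to the canonical class. On a non-hyperelliptic curve of genus $4$ the pencils of degree $3$ are cut out by the rulings of the quadric containing the canonical curve. Hence a given pencil and its residual pencil are the only ones.
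\end{proof}

\begin{proposition}[{cf.\ \cite[\S3]{CMZ}}]\label{prop_bijection}
The assignment $(Y,\tau)\mapsto(\tC,\iota)$ is a bijection from isomorphism classes of smooth non-Eckardt pairs to isomorphism classes of smooth genus $4$ curves with a bielliptic involution.
\end{proposition}

\begin{proof}
An isomorphism of pairs is linear and preserves the two eigenspaces, so the assignment is well defined.

A genus $4$ double cover of a genus $1$ curve $C$ is the same as a line bundle $M$ of degree $3$ together with a section of $M^2$, taken up to a scalar, with six distinct zeros. The bundle $M$ embeds $C$ as a plane cubic $V(g)$, and the section is the restriction of a unique quadratic form $\Delta$. This form has rank $2$ or $3$, and it can be written as $b^2-ac$. By Lemma \ref{lem_smooth} the resulting cubic \eqref{eqn_Y} is smooth. This proves surjectivity.

The cover determines $g$ and $\Delta$ up to scalars and a linear change of $x$. For injectivity it remains to show that $\Delta$, up to a scalar, determines $h$ up to a linear change of $y$. The linear map $x\mapsto h_x$ takes values in the $3$-dimensional space of binary quadrics and pulls the discriminant back to $\Delta$. Since $\Delta$ has rank at least $2$, the kernel of this map is the radical of $\Delta$. By Witt's theorem, two such maps differ by an element of $\CC^*\cdot O_3=\CC^*\cdot SO_3$. This group is the image of $GL_2$.
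\end{proof}

\section{A trigonal model for the equivariant Kuznetsov components}\label{sec_model}

Let $(Y,\tau)$ be a smooth non-Eckardt pair, let $G=\ZZ_2$, and let $\chi$ be the sign character. The $x_i$ are invariant sections of $\oh_Y(1)$, and the $y_j$ are invariant sections of $\oh_Y(1)\otimes\chi$. Let $\cR_\pi$ be the sheaf of triangular matrix algebras defined in the introduction, and let $D^b(\PP^1,\cR_\pi)$ be the bounded derived category of coherent right $\cR_\pi$-modules. The goal of this section is the following.

\begin{theorem}\label{thm_model}
There is an equivalence $\Ku_{\ZZ_2}(Y)\simeq D^b(\PP^1,\cR_\pi)$.
\end{theorem}

We first recall the crepant resolution found in \cite[\S3]{CHLZZ}. The blow-up of $\PP^4$ along $V(x)\sqcup V(y)$ is a $\PP^1$-bundle over $\PP^2\times\PP^1$. Its fiber over $([x],[y])$ is the line of points $[\lambda x:\mu y]$. Since $F(\lambda x,\mu y)=\lambda(\lambda^2g+\mu^2h)$, the strict transform of $Y$ is
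$$\tY=\mathrm{Bl}_{L\sqcup C}Y=\{\lambda^2g+\mu^2h=0\}.$$
The involution acts by $\mu\mapsto-\mu$. Using $[\lambda^2:\mu^2]$ as the fiber coordinate on the quotient, we get
$$Z:=\tY/G=\mathrm{Bl}_{\tC}(\PP^2\times\PP^1).$$
The variety $Z$ is the minimal resolution of the transversal $A_1$-singularities of $Y/G$, so it is crepant. Let $p:\tY\to Y$ and $q:\tY\to Z$ be the natural maps. Then $q$ is flat and $(q,p)$ is a closed embedding. By Theorem \ref{thm_bkr}, the functor $\Psi=Rp_*q^*$ is an equivalence (see also \cite{KPS}).

Write $H_1$ and $H_2$ for the pullbacks to $Z$ of the hyperplane classes of $\PP^2$ and $\PP^1$.

\begin{proposition}\label{prop_four}
The category $\Ku_{\ZZ_2}(Y)$ is equivalent to
$$\cK:=\big\langle\oh_Z(-H_1-H_2),\ \oh_Z(-H_1),\ \oh_Z(-H_2),\ \oh_Z\big\rangle^\perp\subset D^b(Z).$$
\end{proposition}

\begin{proof}
Let $e_L,e_C\subset\tY$ be the exceptional divisors. We linearize $\oh(-e_L)$ and $\oh(-e_C)$ as ideal sheaves. The bundle $q^*\oh_Z(H_1)$ is the equivariant subsheaf of $p^*\oh_Y(1)$ generated by the $x_i$. Likewise, $q^*\oh_Z(H_2)$ is the subsheaf of $p^*\oh_Y(1)\otimes\chi$ generated by the $y_j$. Therefore
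$$q^*\oh_Z(-H_1)\cong p^*\oh_Y(-1)\otimes\oh(e_L),\qquad q^*\oh_Z(-H_2)\cong p^*\oh_Y(-1)\otimes\chi\otimes\oh(e_C).$$
The centers $L$ and $C$ are disjoint and have codimension $2$. So the natural equivariant map $\oh_Y\to Rp_*\oh(\epsilon e_L+\epsilon'e_C)$ is an isomorphism for $\epsilon,\epsilon'\in\{0,1\}$. By the projection formula, $\Psi$ sends the four line bundles defining $\cK$ to
\begin{equation}\label{eqn_four}
\oh_Y(-2)\otimes\chi,\qquad\oh_Y(-1),\qquad\oh_Y(-1)\otimes\chi,\qquad\oh_Y .
\end{equation}
Twisting by $\oh_Y(-1)$ identifies $\Ku_{\ZZ_2}(Y)$ with
$$\langle\oh_Y(-1),\ \oh_Y(-1)\otimes\chi,\ \oh_Y,\ \oh_Y\otimes\chi\rangle^\perp .$$
As $\omega_Y\cong\oh_Y(-2)$, the Serre functor sends the last object to $\oh_Y(-2)\otimes\chi[3]$. By Lemma \ref{lem_mutation}(2), this orthogonal is equivalent to the right orthogonal of \eqref{eqn_four}, which is $\Psi(\cK)$.
\end{proof}

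Let $j:E\hookrightarrow Z$ be the exceptional divisor of the blow-up of $\PP^2\times\PP^1$. Let $r:E\to\tC$ and $\varphi:Z\to\PP^1$ be the projections, so that $\varphi\circ j=\pi\circ r$. Put
$$\cT=\oh_E\oplus\oh_Z,\qquad\cK_0=\cK\otimes\oh_Z(2H_1-E).$$

\begin{lemma}\label{lem_generate}
The category $\cK_0$ contains the image of the fully faithful functor $j_*r^*:D^b(\tC)\to D^b(Z)$. It is the thick subcategory generated by the sheaves $\cT(nH_2)$, $n\in\ZZ$.
\end{lemma}

\begin{proof}
The bundles $\oh(-2H_1-H_2)$ and $\oh(-2H_1)$, followed by the four bundles defining $\cK$, form a full exceptional collection on $\PP^2\times\PP^1$. Orlov's blow-up formula \cite{Orlov92} shows that $j_*r^*$ is fully faithful and that
$$\cK=\big\langle j_*r^*D^b(\tC)\otimes\oh_Z(E),\ \oh_Z(-2H_1-H_2),\ \oh_Z(-2H_1)\big\rangle .$$
Twisting gives
$$\cK_0=\big\langle j_*r^*D^b(\tC),\ \oh_Z(-E-H_2),\ \oh_Z(-E)\big\rangle .$$
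The powers of the ample line bundle $\pi^*\oh(1)$ generate $D^b(\tC)$ as a thick subcategory. Thus $\cK_0$ is generated by the sheaves $\oh_E(nH_2)$ and $\oh_Z(nH_2-E)$, $n\in\ZZ$. By the sequence $0\to\oh_Z(-E)\to\oh_Z\to\oh_E\to0$, we may replace $\oh_Z(nH_2-E)$ by $\oh_Z(nH_2)$.
\end{proof}

\begin{lemma}\label{lem_tilting}
The complex $R\varphi_*\RcHom(\cT,\cT)$ is concentrated in degree $0$, and $\varphi_*\mathcal{E}nd(\cT)\cong\cR_\pi$ as sheaves of algebras.
\end{lemma}

\begin{proof}
We have $R\varphi_*\oh_Z=\oh_{\PP^1}$ and $R\varphi_*\oh_E=\pi_*\oh_{\tC}$. We also have $R\varphi_*\oh_E(E)=0$, since $\oh_E(E)$ has degree $-1$ on the fibers of $r$. Now $\RcHom(\oh_E,\oh_Z)=\oh_E(E)[-1]$, while $\RcHom(\oh_E,\oh_E)$ has cohomology $\oh_E$ in degree $0$ and $\oh_E(E)$ in degree $1$. This gives the four entries of $\cR_\pi$. Composition of morphisms is multiplication of functions.
\end{proof}

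\begin{proof}[Proof of Theorem \ref{thm_model}]
Locally, $\cR_\pi$ is a triangular matrix ring whose diagonal entries are Dedekind domains, so it has finite global dimension. Every coherent module is a quotient of a finite sum of modules $\cR_\pi(n)$. Hence these modules generate $D^b(\PP^1,\cR_\pi)$ as a thick subcategory. Consider
$$\Theta:D^b(\PP^1,\cR_\pi)\to D^b(Z),\qquad M\mapsto\varphi^{-1}M\otimes^L_{\varphi^{-1}\cR_\pi}\cT .$$
It sends $\cR_\pi(n)$ to $\cT(nH_2)$, and its right adjoint is $\Theta^!=R\varphi_*\RcHom(\cT,-)$. By Lemma \ref{lem_tilting} and the projection formula, the unit $\mathrm{id}\to\Theta^!\Theta$ is an isomorphism on every $\cR_\pi(n)$. So $\Theta$ is fully faithful. Its source is idempotent complete, so its image is thick. By Lemma \ref{lem_generate} the image is $\cK_0$, and Proposition \ref{prop_four} finishes the proof.
\end{proof}

\section{The categorical Torelli theorem}\label{sec_torelli}

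For a smooth projective variety $X$, the topological K-group $K_1^{top}(X)$ carries the Euler pairing. Its complexification is the odd cohomology of $X$, which we grade by the difference $p-q$ of the Hodge indices. We use the following standard facts; see \cite[\S5]{Perry}.
\begin{itemize}
\item Fourier--Mukai functors induce maps on $K_1^{top}$ that respect the grading. Fully faithful ones also preserve the Euler pairing.
\item The group $K_1^{top}$ is additive in semi-orthogonal decompositions, and exceptional objects contribute zero.
\item For a curve, $K_1^{top}$ is the first integral cohomology group with its Hodge decomposition. The Euler pairing is the intersection form, up to a universal sign.
\end{itemize}

\begin{theorem}[=Theorem \ref{main_torelli}(1)]\label{thm_torelli}
For smooth non-Eckardt pairs $(Y,\tau)$ and $(Y',\tau')$, conditions \textup{(a)--(d)} of Theorem \ref{main_torelli} are equivalent.
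\end{theorem}

\begin{proof}
Clearly (c)$\Rightarrow$(b)$\Rightarrow$(a). We use primes for the objects attached to $(Y',\tau')$.

Assume (a). Proposition \ref{prop_four} and Lemma \ref{lem_generate} give a fully faithful functor
$$\Phi:D^b(\tC)\hookrightarrow\cK_0\simeq\Ku_{\ZZ_2}(Y)\hookrightarrow\Ku_{\ZZ_2}(Y')\simeq\cK'\subset D^b(Z').$$
Its source and target are derived categories of smooth projective varieties. By Orlov's theorem \cite[Theorem 5.14]{Huybrechts}, $\Phi$ is a Fourier--Mukai functor. On the other hand, the complement of $j'_*r'^*D^b(\tC')$ in $D^b(Z')$ is generated by an exceptional collection. So $j'_*r'^*$ induces a graded isometry $K_1^{top}(\tC')\cong K_1^{top}(Z')$. Combining the two, we obtain a homomorphism
$$H^1(\tC,\ZZ)\longrightarrow H^1(\tC',\ZZ)$$
that preserves the Hodge decompositions and the intersection forms. Both lattices are unimodular of rank $8$, so it is an isomorphism. The Torelli theorem for curves gives (d).

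Assume (d). By Lemma \ref{lem_trigonal}, after composing the given isomorphism with $\iota$ if necessary and changing coordinates on $\PP^1$, we may assume that it carries $\pi$ to $\pi'$. Then $\cR_\pi\cong\cR_{\pi'}$, and Theorem \ref{thm_model} gives an equivalence $\Ku_{\ZZ_2}(Y)\simeq\Ku_{\ZZ_2}(Y')$.

The functor $\Theta'\circ\Theta^!:D^b(Z)\to D^b(Z')$ is a composition of derived functors and so lifts to the dg enhancements. It is therefore a Fourier--Mukai functor \cite[Theorem 8.15]{Toen}. The remaining ingredients of the equivalence are line bundle twists, mutations and the McKay equivalences, all of which are given by kernels. This proves (c).
\end{proof}

\section{Bielliptic structures and partners}\label{sec_partners}

By Proposition \ref{prop_bijection} and Theorems \ref{thm_torelli} and \ref{thm_eckardt}, the partners of a non-Eckardt pair $(Y,\tau)$ correspond bijectively to the conjugacy classes of bielliptic involutions in $\Aut(\tC)$ other than the class of $\iota$. Genus $4$ curves with several bielliptic structures have been studied by Casnati and Del Centina; see the introduction of \cite{CHLZZ}. The next lemma contains what we need about them.

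\begin{lemma}\label{lem_involutions}
Let $B$ be a smooth curve of genus $4$.
\begin{enumerate}
\item The product of two distinct bielliptic involutions has order $2$ or $3$.
\item No three distinct bielliptic involutions commute pairwise.
\item Non-conjugate bielliptic involutions commute, and there are at most two conjugacy classes.
\item Two distinct commuting bielliptic involutions are conjugate if and only if conjugation by some automorphism of $B$ exchanges them.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $\Aut(B)$ acts faithfully on $H^0(B,\omega_B)$, and a bielliptic involution has eigenvalues $1,-1,-1,-1$. If an automorphism of order $n$ has a fixed subspace of dimension $k$, then the quotient curve has genus $k$. The Riemann--Hurwitz formula gives
\begin{equation}\label{eqn_RH}
6\geq n(2k-2).
\end{equation}

(1) The product acts trivially on the intersection of the two $(-1)$-eigenspaces. So $k\geq2$, and $n\le3$ by \eqref{eqn_RH}.

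(2) Three such involutions can be diagonalized simultaneously, and their invariant lines are distinct. Their product has eigenvalues $1,1,1,-1$, which contradicts \eqref{eqn_RH}.

(3) If $\iota_1\iota_2$ has order $3$, then $\iota_1\iota_2\iota_1$ conjugates $\iota_2$ to $\iota_1$. So the first claim follows from (1), and the second then follows from (2).

(4) Let $\iota_1\neq\iota_2$ commute, and suppose $\gamma\iota_1\gamma^{-1}=\iota_2$. Then $\iota_3=\gamma\iota_2\gamma^{-1}$ commutes with $\iota_2$ and differs from it. If $\iota_3=\iota_1$, we are done. Otherwise $\iota_1\iota_3$ has order $3$, by (1) and (2). The element $\delta=\iota_1\iota_3\iota_1$ commutes with $\iota_2$ and conjugates $\iota_3$ to $\iota_1$. Hence $\delta\gamma$ exchanges $\iota_1$ and $\iota_2$. The converse is obvious.
\end{proof}

We now turn to the cubics $Y_f$ of \eqref{eqn_Yf}.

\begin{proposition}\label{prop_Yf}
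The cubic $Y_f$ is smooth if and only if $ff^\dagger$ has six distinct roots. In that case the following hold.
\begin{enumerate}
\item The curve $\tC$ of $(Y_f,\tau_f)$ has a bielliptic involution $\iota'\neq\iota$ that commutes with $\iota$, and $(\tC,\iota')$ corresponds to $(Y_{f^\dagger},\tau_{f^\dagger})$.
\item The involutions $\iota$ and $\iota'$ are conjugate if and only if $(Y_f,\tau_f)$ is symmetric.
\end{enumerate}
Every genus $4$ curve with an ordered pair of distinct commuting bielliptic involutions is of the form $(\tC,\iota,\iota')$.
\end{proposition}

\begin{proof}
In the notation of \eqref{eqn_Y} we have $x=(s,t,y_2)$ and
$$g=f+\ell_2y_2^2,\qquad\Delta=y_2^2-\ell_0\ell_1 .$$
The curve $C$ is smooth exactly when $\ell_2f$ has four distinct roots. Then $[s:t]$ exhibits $C$ as the double cover of $\PP^1$ branched along $V(\ell_2f)$. On $C$ we have $\ell_2\Delta=f^\dagger$. The form $\ell_2$ cuts out three times the center of projection $[0:0:1]$. So the divisor of $\Delta|_C$ is the pullback of $V(f^\dagger)\subset\PP^1$.

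By Lemma \ref{lem_smooth}, $Y_f$ is smooth if and only if $\ell_2ff^\dagger$ has seven distinct roots. Since $\ell_2$ divides $f+f^\dagger$, this is equivalent to $ff^\dagger$ having six distinct roots.

On $\tC$ we have
$$\ell_2y_2^2=-f,\qquad\ell_2w^2=f^\dagger .$$
Thus $\tC$ is the normalized fiber product of the double covers of $\PP^1$ branched along $V(\ell_2f)$ and $V(\ell_2f^\dagger)$. The first cover is $\tC/\iota$. The second is $\tC/\iota'$, where $\iota'$ changes the sign of $y_2$. Since $(f^\dagger)^\dagger=f$, passing from $f$ to $f^\dagger$ interchanges the two covers. This proves (1).

For (2), apply Lemma \ref{lem_involutions}(4). An automorphism exchanging $\iota$ and $\iota'$ descends to an automorphism $\gamma$ of $\PP^1$ that exchanges the two branch loci. Conversely, any such $\gamma$ lifts to the fiber product. The condition on $\gamma$ is that it fix $V(\ell_2)$ and exchange $V(f)$ with $V(f^\dagger)$.

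Such a $\gamma$ has finite even order. It is therefore a rotation of the affine line $\PP^1\setminus V(\ell_2)$, and its center is not among the six roots of $ff^\dagger$. So the group it generates acts freely on these roots, and its order is $2$ or $6$. In both cases $\gamma^3$ is an involution exchanging the two triples. This proves (2).

Finally, let $\iota\neq\iota'$ be commuting bielliptic involutions of a genus $4$ curve $B$. Their eigenvalues on $H^0(B,\omega_B)$ show that $B/\langle\iota,\iota'\rangle\cong\PP^1$ and that $B/\iota\iota'$ has genus $2$. The double covers $B/\iota$ and $B/\iota'$ of $\PP^1$ have four branch points each. The cover $B/\iota\iota'$ is branched along the symmetric difference of these two sets, which must have six elements. So the branch loci are $V(\ell_2f)$ and $V(\ell_2f')$, where $\ell_2ff'$ has seven distinct roots. Rescale $f'$ so that $f+f'$ vanishes at $V(\ell_2)$. Then $f+f'=-\ell_0\ell_1\ell_2$ for suitable linear forms $\ell_0,\ell_1$, that is, $f'=f^\dagger$.
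\end{proof}

\begin{proposition}[=Corollary \ref{main_fermat}]\label{prop_fermat}
The Fermat cubic with the involution $z_0\leftrightarrow z_1$, $z_2\leftrightarrow z_3$ is a non-symmetric pair $(Y_f,\tau_f)$. The cubic $Y_{f^\dagger}$, with its involution, is the second cubic of Corollary \ref{main_fermat}, and $Y_{f^\dagger}\not\cong Y_f$.
\end{proposition}

\begin{proof}
Put $z_4=t$ and
\begin{align*}
z_0&=s+y_0+y_1+y_2,&z_1&=s-y_0-y_1+y_2,\\
z_2&=s+y_0-y_1-y_2,&z_3&=s-y_0+y_1-y_2 .
\end{align*}
The involution changes the signs of $y_0$ and $y_1$, and
$$z_0^3+\dots+z_4^3=4s^3+t^3+12s(y_0^2+y_1^2+y_2^2)+24y_0y_1y_2 .$$
So we have \eqref{eqn_Yf} with $\ell_0=\ell_1=\ell_2=s$ and
$$12f=4s^3+t^3,\qquad 12f^\dagger=-16s^3-t^3 .$$
Replacing $t$ by $-t$, the equation of $Y_{f^\dagger}$ becomes $z_0^3+\dots+z_4^3=20s^3$, where $4s=z_0+z_1+z_2+z_3$. This is the stated cubic.

In the chart $s=1$ the two triples are $\{t^3=-4\}$ and $\{t^3=-16\}$. Each has sum zero, so the only involution $t\mapsto t_0-t$ that could exchange them is $t\mapsto-t$. It does not, so the pair is not symmetric. By Propositions \ref{prop_bijection} and \ref{prop_Yf}, the two pairs are not isomorphic. By Theorem \ref{thm_torelli}, their categories are related by an equivalence of Fourier--Mukai type.

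The automorphism group of the Fermat cubic is $\mu_3^4\rtimes S_5$. By Sylow's theorem, each of its involutions is conjugate to an element of $S_5$. Transpositions are of Eckardt type, so the non-Eckardt involutions form a single conjugacy class. An isomorphism $Y_{f^\dagger}\cong Y_f$ would therefore give an isomorphism of pairs, which we have excluded.
\end{proof}

\begin{theorem}[=Theorem \ref{main_partners}]\label{thm_partners}
A smooth pair has at most one partner. The pairs with a partner are the non-symmetric pairs $(Y_f,\tau_f)$, and the partner is $(Y_{f^\dagger},\tau_{f^\dagger})$. They form an irreducible constructible locus of dimension $4$, at whose general point $Y_f\not\cong Y_{f^\dagger}$.
\end{theorem}

\begin{proof}
Eckardt pairs have no partner, by Theorem \ref{thm_eckardt}. For non-Eckardt pairs, the first two assertions follow from Lemma \ref{lem_involutions}(3) and Proposition \ref{prop_Yf}.

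The triples $(\tC,\iota,\iota')$ are classified by a point and an ordered pair of triples of points in $\PP^1$, all seven points being distinct, modulo $PGL_2$. These configurations form an irreducible variety of dimension $4$, in which the symmetric ones form a subset of dimension $2$. Forgetting $\iota'$ has finite fibers because $\Aut(\tC)$ is finite. This gives the claims on irreducibility and dimension.

The moduli space of smooth cubic threefolds is separated. So $Y_f\cong Y_{f^\dagger}$ is a closed condition on the irreducible space of parameters $(f,\ell_0,\ell_1,\ell_2)$ with $Y_f$ smooth. By Proposition \ref{prop_fermat} it does not hold everywhere.
\end{proof}

\section{Cubic threefolds with an automorphism of order three}\label{sec_three}

In this section $G=\ZZ_3$, and $Y$ and $Y^\vee$ are as in Theorem \ref{main_three}. The fixed locus of $G$ is the plane cubic $V(f,u,v)$, and $G$ acts on its normal bundle with determinant $1$. Let $\chi$ be the character for which $u$ is an invariant section of $\oh_Y(1)\otimes\chi$.

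\begin{theorem}[=Theorem \ref{main_three}]\label{thm_order_three}
The cubic $Y^\vee$ is smooth, and $\Ku_{\ZZ_3}(Y)\simeq\Ku(Y^\vee)$.
\end{theorem}

\begin{proof}
\emph{Step 1: smoothness.} Regard $u^3+v^3+uv\ell$ and $z_1z_2(z_1+z_2+\ell)$ as functions of two variables with a parameter $\ell$. For both, the critical points have coordinates that are constant multiples of $\ell$, and the critical values are $0$ and $\ell^3/27$. Hence each of $Y$ and $Y^\vee$ is smooth if and only if the plane cubics $V(f)$ and $V(f+\ell^3/27)$ are smooth.

\emph{Step 2: a crepant resolution.} The ring of invariants is generated by the $x_i$ and by $uv$, $u^3$, $v^3$. The substitution
\begin{equation}\label{eqn_subst}
uv=z_1z_2,\qquad u^3=z_1^2z_2,\qquad v^3=z_1z_2^2
\end{equation}
turns the equation of $Y$ into that of $Y^\vee$. It defines a birational map $Y^\vee\dashrightarrow Y/G$, with inverse $z_1=u^2/v$, $z_2=v^2/u$.

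The line $V(x)$ meets $Y^\vee$ transversally in the three points $p_1,p_2,p_3$ with $[z_1:z_2]=[1:0]$, $[0:1]$, $[1:-1]$. Let $Z$ be the blow-up of $Y^\vee$ at $p_1$ and $p_2$, with exceptional divisors $E_1$ and $E_2$. Let $H$ be the hyperplane class and put $A=H-E_1-E_2$, so that $K_Z=-2A$. The section $V(z_1)$ is the cone over $V(f)$ with vertex $p_2$, and $V(z_2)$ is the cone with vertex $p_1$. If $D_i$ denotes the strict transform of $V(z_i)$, then
$$\mathrm{div}(z_1)=D_1+3E_2,\qquad\mathrm{div}(z_2)=D_2+3E_1,\qquad D_i\cap E_i=\emptyset .$$
Consequently the $x_i$ are sections of $\oh_Z(A)$, and the three monomials in \eqref{eqn_subst} are sections of $\oh_Z(2A)$, $\oh_Z(3A)$ and $\oh_Z(3A)$. The only common zero of the $x_i$ on $Z$ is $p_3$, where $z_1z_2\neq0$. We obtain a birational morphism $\nu:Z\to Y/G$.

The bundle $\oh_Y(1)$ descends to a line bundle $M$ on $Y/G$. It is generated by the $x_i$ away from $\nu(p_3)$ and by $z_1=u^2/v$ near that point. So $\nu^*M=\oh_Z(A)$. Since $\omega_{Y/G}=M^{-2}$, the resolution $\nu$ is crepant.

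\emph{Step 3: the McKay correspondence.} Let $\varpi:Y\to Y/G$ be the quotient map. For an equivariant line bundle $N$ on $Y$, let $\overline N$ be the quotient of $\nu^*(\varpi_*N)^G$ by its torsion.

Take $N=\oh_Y(1)\otimes\chi$. Near $\nu(p_3)$ the sheaf $(\varpi_*N)^G$ is generated by $u$. On the chart $x_i\neq0$ it is generated by $u$ and $v^2/x_i=u\cdot z_2/x_i$. On the preimage of this chart we have
$$\mathrm{div}(z_2/x_i)=D_2+2E_1-E_2 .$$
As $D_2+2E_1$ is disjoint from $E_2$, the functions $1$ and $z_2/x_i$ generate $\oh_Z(E_2)$ there. Hence $\overline N\cong\oh_Z(E_2)$. By symmetry, and by twisting with $M^{-1}$, the operation $N\mapsto\overline N$ acts as follows:
\begin{align*}
\oh_Y\otimes\chi^2&\mapsto\oh_Z(E_1-A),&\oh_Y\otimes\chi&\mapsto\oh_Z(E_2-A),&\oh_Y&\mapsto\oh_Z,\\
\oh_Y(1)\otimes\chi^2&\mapsto\oh_Z(E_1),&\oh_Y(1)\otimes\chi&\mapsto\oh_Z(E_2),&\oh_Y(1)&\mapsto\oh_Z(A).
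\end{align*}
By the first row, $\nu^*\varpi_*\oh_Y$ modulo torsion is locally free of rank $3$. Its relative spectrum is a subscheme $\cZ\subset Z\times Y$ as in Theorem \ref{thm_bkr}, and $(q_*p^*N)^G=\overline N$. For $P\in D^b(Z)$ the projection formula gives
$$\RHom(N^{-1},\Psi(P))=R\Gamma(Z,\overline N\otimes P).$$
So $\Psi^{-1}(N^{-1})$ is the dual of $\overline N$. Conjugating $\Psi^{-1}$ by derived duality, we get an equivalence $D^b_G(Y)\simeq D^b(Z)$ that sends $N$ to $\overline N$. It identifies $\Ku_{\ZZ_3}(Y)$ with the right orthogonal of the six line bundles on $Z$ listed above.

\emph{Step 4: mutations.} Since $K_Z=-2A$, two applications of Lemma \ref{lem_mutation}(2) give $\Ku_{\ZZ_3}(Y)\simeq\mathcal B^\perp$, where
$$\mathcal B=\big\langle\oh_Z,\ \oh_Z(E_1),\ \oh_Z(E_2),\ \oh_Z(A),\ \oh_Z(A+E_1),\ \oh_Z(A+E_2)\big\rangle .$$
The first three objects generate the same subcategory as $\oh_Z$ and the two sheaves $\oh_{E_i}(-1)$. The last three are $\oh_Z(H-E_1-E_2)$, $\oh_Z(H-E_2)$ and $\oh_Z(H-E_1)$. They generate the same subcategory as $\oh_Z(H)$ and the two sheaves $\oh_{E_i}$. Orlov's blow-up formula \cite{Orlov92} gives
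$$D^b(Z)=\big\langle\oh_{E_1}(-1),\ \oh_{E_2}(-1),\ \Ku(Y^\vee),\ \oh_Z,\ \oh_Z(H),\ \oh_{E_1},\ \oh_{E_2}\big\rangle .$$
The six exceptional objects here generate $\mathcal B$. By Lemma \ref{lem_mutation}(1), $\mathcal B^\perp\simeq\Ku(Y^\vee)$.
\end{proof}

\appendix

\section{Cubic threefolds with an involution of Eckardt type}\label{app_eckardt}

We use \cite[Theorem A.1]{CHLZZ}: if an equivalence $\Ku_{\ZZ_2}(Y)\simeq\Ku_{\ZZ_2}(Y')$ is compatible with the actions of the dual group by tensor product with characters, then $(Y,\tau)\cong(Y',\tau')$. It is observed in \cite[Remark A.2]{CHLZZ} that the Serre functor may force this compatibility. We check that it does so in the Eckardt case.

\begin{theorem}[=Theorem \ref{main_torelli}(2)]\label{thm_eckardt}
Let $(Y,\tau)$ and $(Y',\tau')$ be smooth cubic threefolds with an involution, with $\tau$ of Eckardt type. If there is an equivalence $\Phi:\Ku_{\ZZ_2}(Y)\simeq\Ku_{\ZZ_2}(Y')$, then $(Y,\tau)\cong(Y',\tau')$.
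\end{theorem}

\begin{proof}
For an involution of either type, choose the linear lift that leaves $F$ invariant, and let $\kappa$ be its determinant. Then $\kappa=\chi$ in the Eckardt case, and $\kappa$ is trivial otherwise. We identify a character with the functor of tensoring by it.

Apply \cite[\S3.1, Theorem 3.5]{Kuznetsov} to the divisor $[Y/\ZZ_2]\subset[\PP^4/\ZZ_2]$ and the rectangular Lefschetz decomposition with block $\langle\oh,\oh\otimes\chi\rangle$. In the notation of that paper $d=3$, $m=5$, $\rho=[2]$ and $\sigma=\kappa[5]$. The theorem says that the Serre functor of $\Ku_{\ZZ_2}(Y)$ satisfies
$$S^3\cong\rho^{-5}\sigma^3\cong\kappa[5].$$
As $\Phi$ commutes with Serre functors and shifts, we get $\Phi\chi\cong\kappa'\Phi$.

A line $l\subset Y$ through the Eckardt point is invariant. Its ideal sheaf $I_l$ lies in $\Ku_{\ZZ_2}(Y)$ and has only scalar endomorphisms as a sheaf, so $I_l\otimes\chi\not\cong I_l$. Hence $\kappa'$ is nontrivial, and we have an isomorphism $\theta:\Phi\chi\to\chi\Phi$.

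It remains to normalize $\theta$. The functor $\chi$ changes the sign of a linearization, so $\chi\chi=\mathrm{id}$. Compatibility with the group action means that the automorphism
$$\alpha=(\chi\theta)\circ(\theta\chi)$$
of $\Phi$ is the identity. In general we only have $\theta\circ(\alpha\chi)=(\chi\alpha)\circ\theta$, since both sides equal $\theta\circ(\chi\theta\chi)\circ\theta$.

Choose a branch of $z^{-1/2}$ near each point of $\CC^*$. Endomorphism algebras are finite dimensional, so functional calculus defines $\beta=\alpha^{-1/2}$ on each object. On any finite set of objects, $\beta$ is given by a single polynomial in $\alpha$. Therefore $\beta$ is a natural automorphism of $\Phi$, it commutes with shifts, and $\theta\circ(\beta\chi)=(\chi\beta)\circ\theta$. Replacing $\theta$ by $\theta\circ(\beta\chi)$ replaces $\alpha$ by $\beta\alpha\beta=\mathrm{id}$. Thus $\Phi$ is compatible with the actions of the dual group, and \cite[Theorem A.1]{CHLZZ} applies.
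\end{proof}

\end{document}
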